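\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand\lie{\mathfrak}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\U{\mathbf{U}}
\newcommand\ca{\mathcal}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\inv{^{-1}}
\newcommand\quot{/\kern-.7ex/}

\begin{document}

\title{A rigidity theorem for singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that two linear symplectic quotients which are smoothly
symplectomorphic near their vertices are related by a symplectomorphism
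that is polynomial, homogeneous, holomorphic and isometric.  Hence smooth
and graded regular equivalence coincide, and the complex analytic type of
a singularity of a K\"ahler quotient is a symplectic invariant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V$ be a Hermitian vector space.  A germ of a symplectomorphism of $V$
fixing the origin can be deformed canonically to a unitary transformation:
one rescales it to its derivative and then discards the positive factor in
the polar decomposition.  Thus the complex structure and the metric of
$V$, although not preserved by symplectomorphisms, are determined up to
isomorphism by the symplectic structure.

Suppose next that a compact Lie group $K$ acts unitarily on $V$.  The
symplectic quotient $X$ of $V$ is a cone, in general singular, and such
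cones are the local models for all symplectic quotients \cite{SL}.  It
carries three structures: a Poisson algebra of smooth functions, a graded
subalgebra of regular functions, and a K\"ahler structure coming from the
Kempf-Ness identification of $X$ with the affine variety $V\quot K_\C$.
Only the first makes sense on the quotient of an arbitrary Hamiltonian
manifold.  The other two are defined in terms of $K$ and $V$, which cannot
be recovered from $X$.

The classification of these cones has been studied by Farsi, Herbig,
Lawler, Schwarz and Seaton \cite{FHS,HLS,HSS,HS}.  They distinguish
between smooth, regular and graded regular symplectomorphisms, and
show that the last two kinds are smooth \cite{FHS}.  The most computable
invariants, such as the Hilbert series, belong to the graded category, and
so their theorems come in different strengths.  For instance, the list in
\cite{HSS} of the $\mathbf{SU}(2)$-modules whose quotient is a linear
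orbifold refers to graded regular equivalence.  To our knowledge it has
remained open whether smoothly symplectomorphic quotients must be graded
regularly symplectomorphic.

We prove that they must, for all compact groups and all representations,
and that the K\"ahler structure is determined as well.  Every germ of a
symplectomorphism between two such cones factors uniquely into a graded
holomorphic isometry, the flow of a quadratic Hamiltonian of noncompact
type, and a map whose linear part is the identity (Theorem
\ref{theorem;rigidity}).  It follows that there are only finitely many
isotopy classes of such germs, that compact groups of symplectomorphisms
are locally conjugate to groups of holomorphic isometries (Theorem
\ref{theorem;compact}), and that symplectomorphic points of K\"ahler
quotients have isomorphic analytic local rings (Corollary
\ref{corollary;kahler}).  All of these results are local.

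The rescaling in Section \ref{section;rescaling} is a device familiar from
the work of Bierstone \cite{Bi} and Schwarz \cite{S80,S14} on orbit
spaces, and the convexity estimate in Section \ref{section;quadratic} is
that of Kempf and Ness \cite{KN}.  The main point is to use these to
recover the norm function of $X$ from the Poisson bracket.  For the
related question of canonical conical structures on holomorphic symplectic
singularities see \cite{Na,Od}.  Our argument depends on real
inequalities, and Example \ref{example;algebraic} shows that the theorem
is false for abstract isomorphisms of algebras of regular functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review}\label{section;review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K$ be a compact Lie group, not necessarily connected, with Lie
algebra $\lie k$, and let $V$ be a finite-dimensional unitary $K$-module.
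We normalize the Poisson bracket of $V$ so that, for $H$ Hermitian and
$h(v)=\frac12\langle Hv,v\rangle$, the derivation $\ad h=\{h,{\cdot}\}$
generates the flow $v\mapsto e^{itH}v$.  The zero fibre of the
homogeneous moment map is
$$
Z=\{\,v\in V\mid\text{$\langle\xi v,v\rangle=0$ for all
$\xi\in\lie k$}\,\},
$$
and $X=Z/K$ is the \emph{linear symplectic quotient}.  Scalar
multiplication $x\mapsto tx$ and the norm $\abs x$ are well-defined on
$X$.  The image $o$ of the origin is the \emph{vertex}.  We put
$$
N(x)=\tfrac12\abs x^2.
$$
A second quotient $X'$ will come with primed data $K'$, $V'$, $o'$, $N'$,
etc.

A function on an open subset of $X$ is \emph{smooth} if it is locally
induced by a $K$-invariant smooth function on $V$.  The bracket of $V$
descends to smooth functions on $X$ \cite{ACG}.  If $S$ is a manifold of
parameters, smooth functions on $S\times X$ are defined in the same way,
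and their bracket is taken in the second variable.  A continuous map, or
family of maps, is smooth if it pulls back smooth functions to smooth
functions.  A \emph{symplectomorphism} is a diffeomorphism that preserves
brackets.  The space $X$ is stratified into connected symplectic manifolds
by orbit type, and a symplectomorphism maps strata symplectomorphically
onto strata \cite[\S\S~2--3]{SL}.

The \emph{regular functions} are those induced by real invariant
polynomials.  Since $Z$ is a cone, they form a graded algebra
$A=\bigoplus_{k\ge0}A_k$, and $\{A_k,A_l\}\subseteq A_{k+l-2}$.  A
diffeomorphism $\psi\colon X\to X'$ is \emph{graded} if $\psi^*A'_k=A_k$
for all $k$.  Graded symplectomorphisms are the graded regular
symplectomorphisms of \cite{FHS}.  Choose homogeneous generators
$p_1,\dots,p_m$ of $A$ of positive degree.  The map $p\colon X\to\R^m$ is
a proper topological embedding, and by Schwarz's theorem \cite{S75} every
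smooth function on $S\times X$ is locally of the form $F(s,p(x))$ with $F$
smooth.  By the chain rule, a map into $X$ is therefore smooth if it pulls
back the $p_j$ to smooth functions, and it preserves all brackets if it
preserves those of the $p_j$.

Let $K_\C=K\exp(i\lie k)$ be the complexification of $K$ and let
$R=\bigoplus_kR_k$ be the algebra of holomorphic invariant polynomials on
$V$.  We need the following facts from \cite{KN,S89}.  The closure of
every $K_\C$-orbit meets $Z$, and the natural map from $X$ to the affine
variety $V\quot K_\C$ defined by $R$ is a homeomorphism.  In particular
$R$ restricts injectively to $X$, and $o$ is the only common zero in $X$
of the elements of positive degree.  So if $f_1,\dots,f_r$ are homogeneous
generators of $R$ of degrees $d_j>0$, then by homogeneity
\begin{equation}\label{equation;proper}
\abs x\le C\max_j\abs{f_j(x)}^{1/d_j}\qquad\text{for all $x\in X$}.
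\end{equation}
The strata are complex submanifolds of $V\quot K_\C$, on which the reduced
symplectic forms are K\"ahler \cite{Sj95}.

An invariant polynomial $a$ of bidegree $(j,k-j)$ satisfies
$\{N,a\}=i(2j-k)a$.  Hence $\ad N$ is diagonalizable on $A_k\otimes\C$,
its eigenvalues are of the form $in$ with $n$ an integer and $\abs n\le
k$, and
\begin{equation}\label{equation;holomorphic}
R_k=\{\,a\in A_k\otimes\C\mid\{N,a\}=ika\,\}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rescaling}\label{section;rescaling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f$ be a smooth function near $o$.  Write $f_k(x)$ for the $k$th
Taylor coefficient at $t=0$ of the function $t\mapsto f(tx)$.

\begin{lemma}\label{lemma;taylor}
\begin{enumerate}
\item\label{item;bracket}
$f_k\in A_k$, and $\{f,g\}_l=\sum_{j+k=l+2}\{f_j,g_k\}$.
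\item\label{item;order}
$f(x)=O(\abs x^l)$ as $x\to o$ if and only if $f_k=0$ for all $k<l$.
\item\label{item;extend}
In that case $t^{-l}f(tx)$ extends to a smooth function of $(t,x)$, equal
to $f_l(x)$ at $t=0$.  If $f$ depends smoothly on further parameters, then
so does the extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde f$ be an invariant function on $V$ inducing $f$ near $o$.
Taylor's formula gives
$$
\tilde f(tv)=\sum_{k<l}t^k\tilde f_k(v)+t^l\tilde r(t,v),
$$
where $\tilde f_k$ is an invariant homogeneous polynomial of degree $k$,
and $\tilde r$ is invariant, smooth in $(t,v)$ and in any parameters, and
equal to $\tilde f_l$ at $t=0$.  Restricting to $Z$ we see that
$\tilde f_k$ induces $f_k$.  The formula for the bracket holds on $V$ and
hence on $X$.  This proves \eqref{item;bracket}.  If $f=O(\abs x^l)$, then
clearly $f_k=0$ for $k<l$.  Conversely, if these coefficients vanish, then
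$\tilde f(tv)=t^l\tilde r(t,v)$ for $v\in Z$.  This gives
\eqref{item;extend} and, on letting $v$ range over unit vectors, the rest
of \eqref{item;order}.
\end{proof}

The generators of $A$ have different degrees, so it is not obvious that a
smooth map respects orders of vanishing.  The reason it does is that $N$
is nonnegative.

\begin{lemma}\label{lemma;order}
Let $\phi\colon(X,o)\to(X',o')$ be a germ of a smooth map.  Then
$\abs{\phi(x)}=O(\abs x)$ as $x\to o$.
\end{lemma}

\begin{proof}
Put $f=N'\circ\phi$.  For each $x$ the function $t\mapsto f(tx)$, defined
for small real $t$ of either sign, is nonnegative and vanishes at $t=0$.
Hence $f_0=f_1=0$, and $f=O(\abs x^2)$ by Lemma
\ref{lemma;taylor}\eqref{item;order}.
\end{proof}

Now let $\phi$ be a diffeomorphism from an open neighbourhood $O$ of $o$
onto an open neighbourhood of $o'$, with $\phi(o)=o'$.  For real $t\ne0$
and $tx\in O$ put
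$$
\phi_t(x)=t\inv\phi(tx).
$$

\begin{proposition}\label{proposition;rescale}
The maps $\phi_t$ extend to a smooth family on the open set
$\{\,(t,x)\in\R\times X\mid tx\in O\,\}$, which depends smoothly on any
parameters on which $\phi$ depends smoothly.  The map
$\phi_0\colon X\to X'$ is a graded diffeomorphism.  If $\phi$ is a
symplectomorphism, then so is every $\phi_t$.
\end{proposition}

\begin{proof}
Let $a\in A'_k$.  By Lemma \ref{lemma;order} we have $a\circ\phi=O(\abs
x^k)$.  By Lemma \ref{lemma;taylor} the function
$a(\phi_t(x))=t^{-k}a(\phi(tx))$ extends smoothly to $t=0$, with value
$(a\circ\phi)_k(x)$.  Apply this to the generators of $A'$.  As $p'(X')$
is closed, we obtain a smooth extension of the family, and
\begin{equation}\label{equation;linear}
\phi_0^*a=(a\circ\phi)_k\in A_k\qquad\text{for $a\in A'_k$}.
\end{equation}
The identity $(\phi\circ\chi)_t=\phi_t\circ\chi_t$ holds for $t\ne0$ and
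so by continuity for $t=0$.  Hence $(\phi\inv)_0$ is inverse to $\phi_0$,
and $\phi_0$ is a graded diffeomorphism.

Suppose that $\phi$ is a symplectomorphism.  Multiplication by $t\ne0$
rescales the brackets of $X$ and $X'$ by the same factor, so $\phi_t$ is a
symplectomorphism.  Let $a\in A'_k$ and $b\in A'_l$.  Taking the terms of
degree $k+l-2$ in $\{a,b\}\circ\phi=\{a\circ\phi,b\circ\phi\}$ and using
Lemma \ref{lemma;taylor}\eqref{item;bracket} and \eqref{equation;linear},
we find $\phi_0^*\{a,b\}=\{\phi_0^*a,\phi_0^*b\}$.
\end{proof}

We call $\phi_0$ the \emph{linear part} of $\phi$.  It depends only on the
germ of $\phi$ and is compatible with composition.  If $\phi$ is graded,
then $\phi_0=\phi$ by \eqref{equation;linear}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic Hamiltonians}\label{section;quadratic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

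The space $\lie l=A_2$ is a Lie algebra under the Poisson bracket.  An
element $q\in\lie l$ is induced by an invariant quadratic form on $V$,
whose Hamiltonian flow is linear, commutes with $K$ and preserves $Z$.
The time one map descends to a graded symplectomorphism $\exp q$ of $X$.
It satisfies $(\exp q)^*=e^{\ad q}$ on $A$, so it depends only on $q$.

The eigenvalues of $\ad N$ on $\lie l$ are among $0$ and $\pm2i$.  Thus
$\lie l=\lie u\oplus\lie p$, where
$$
\lie u=\ker\ad N,\qquad\lie p=\ker\bigl((\ad N)^2+4\bigr).
$$
These are the $\pm1$-eigenspaces of the involution
$\vartheta=e^{(\pi/2)\ad N}$, which is induced by multiplication by $i$ on
$V$.  Let $L$ be the adjoint group of $\lie l$ and let
$\ca J\subseteq\lie l$ be the $L$-orbit of $N$.

\begin{lemma}\label{lemma;cartan}
\begin{enumerate}
\item\label{item;embed}
The map $P\mapsto e^{\ad P}N$ is a homeomorphism from $\lie p$ onto
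$\ca J$.
\item\label{item;fixed}
Every compact group of automorphisms of $\lie l$ that preserves $\ca J$
has a fixed point in $\ca J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the Lie algebra of invariant quadratic forms on $V$ with
$\lie{sp}(V)^K$.  Multiplication by $i$ acts on it by $\xi\mapsto-\xi^T$,
where the transpose is taken with respect to the real part of the
Hermitian product.  The kernel of the surjection
$\lie{sp}(V)^K\to\lie l$ is therefore an ideal stable under transposition.
So is its orthogonal complement for the inner product $\tr(\xi\eta^T)$,
and we identify $\lie l$ with this complement.  It follows that $\lie l$
is reductive and has an inner product for which $\lie u\perp\lie p$, the
elements of $\ad\lie u$ are skew and those of $\ad\lie p$ are symmetric.
The centre of $\lie l$ commutes with $N$ and so lies in $\lie u$, while
$\lie p=\{N,\lie p\}$ lies in $[\lie l,\lie l]$.  Thus $\vartheta$
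restricts to a Cartan involution of $[\lie l,\lie l]$.

Let $L_0\subseteq L$ be the connected subgroup with Lie algebra
$\ad\lie u$.  It fixes $N$.  By the Cartan decomposition
\cite[Ch.~VI, Theorem~1.1]{He}, $L_0$ is compact and the map
$P\mapsto e^{\ad P}L_0$ is a diffeomorphism $\lie p\to L/L_0$.  If
$e^{\ad P}N=N$ for some $P\in\lie p$, then $\{P,N\}=0$ because $\ad P$ is
symmetric, and so $P=0$.  Hence $L_0$ is the full stabilizer of $N$ and
the map in \eqref{item;embed} is a continuous bijection.  It is proper,
because odd powers of $\ad P$ send $N$ into $\lie p$ and therefore
$$
\abs{e^{\ad P}N}^2=\langle\cosh(2\ad P)N,N\rangle
\ge\abs N^2+2\abs{\{P,N\}}^2=\abs N^2+8\abs P^2.
$$
This proves \eqref{item;embed}.

The tangent space to $\ca J$ at $N$ is $\{\lie p,N\}=\lie p$, on which the
Killing form of $\lie l$ is positive definite.  So the Killing form
induces an $L$-invariant Riemannian metric on $\ca J\cong L/L_0$, which
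makes it a symmetric space of noncompact type (or a point).  In particular
$\ca J$ is complete, simply connected and of nonpositive curvature.  An
automorphism of $\lie l$ preserving $\ca J$ acts on it isometrically, and
\eqref{item;fixed} follows from Cartan's fixed point theorem
\cite[Ch.~I, Theorem~13.5]{He}.
\end{proof}

The next lemma singles out $N$ as the largest of a class of Hamiltonians
defined by a spectral condition.

\begin{lemma}\label{lemma;compare}
Let $h\in\lie u$.  Suppose that for every $k$ the eigenvalues of $\ad h$
on $A_k\otimes\C$ have absolute value at most $k$.  Then $h\le N$ on $X$.
\end{lemma}

\begin{proof}
The function $h$ is invariant under the circle action $x\mapsto
e^{it}x$.  Averaging a representative over the circle, we may assume that
it is induced by $\frac12\langle Hv,v\rangle$, where $H$ is Hermitian and
commutes with $K$.  Choose homogeneous generators $f_j\in R_{d_j}$ of $R$
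that are eigenfunctions for the unitary flow $e^{itH}$, say
$f_j(e^{itH}v)=e^{it\lambda_j}f_j(v)$.  Since $f_j$ is nonzero on $X$, the
number $i\lambda_j$ is an eigenvalue of $\ad h$ on $A_{d_j}\otimes\C$, and
so $\lambda_j\le d_j$.  Put $B=1-H$.  By analytic continuation
\begin{equation}\label{equation;weights}
f_j(e^{sB}v)=e^{s(d_j-\lambda_j)}f_j(v)\qquad\text{for $s\in\R$}.
\end{equation}

Fix $v\in Z$.  We must show that $\langle Bv,v\rangle\ge0$.  For each
$s\le0$ choose a point $z_s\in Z$ in the closure of the $K_\C$-orbit of
$e^{sB}v$.  The invariants $f_j$ take the same values at $z_s$ as at
$e^{sB}v$.  By \eqref{equation;weights} and \eqref{equation;proper},
$\abs{z_s}$ is bounded as $s\to-\infty$.

On the other hand, let $g=ke^{i\xi}\in K_\C$ with $k\in K$ and
$\xi\in\lie k$.  The operators $i\xi$ and $B$ are Hermitian and commute.
Put $T=i\xi+sB$.  Using $e^{2T}\ge1+2T$ and $\langle\xi v,v\rangle=0$ we
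get
$$
\abs{ge^{sB}v}^2=\langle e^{2T}v,v\rangle
\ge\abs v^2+2s\langle Bv,v\rangle.
$$
The right-hand side is independent of $g$, so it is also a lower bound for
$\abs{z_s}^2$.  Letting $s\to-\infty$ we conclude that $\langle
Bv,v\rangle\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitary maps}\label{section;unitary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graded symplectomorphism $\psi\colon X\to X'$ is \emph{unitary} if
$\psi^*N'=N$.  We write $\U(X)$ for the group of unitary maps from $X$ to
itself.

\begin{lemma}\label{lemma;unitary}
\begin{enumerate}
\item\label{item;kahler}
A unitary map is an isomorphism of graded affine varieties
$V\quot K_\C\to V'\quot K'_\C$ and is a K\"ahler isometry on each stratum.
\item\label{item;compact}
$\U(X)$ is a compact Lie group acting smoothly on $X$.
\end{enumerate}
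\end{lemma}

\begin{proof}
If $\psi$ is unitary, then $\psi^*$ intertwines $\ad N'$ and $\ad N$, so
$\psi^*R'_k=R_k$ by \eqref{equation;holomorphic}.  Thus $\psi$ is an
isomorphism of varieties.  On each stratum it preserves the complex
structure and the symplectic form, and hence the metric.

Let $E$ be the sum of the $A_k$ up to the largest degree of a generator.
The group $\U(X)$ acts faithfully on $E$ and preserves the supremum norm
over the compact set $\{N\le1\}$.  So any sequence $\psi_n$ in $\U(X)$ has
a subsequence along which $\psi_n^*$ and its inverse converge on $E$.
Along it $\psi_n$ and $\psi_n\inv$ converge locally uniformly to mutually
inverse maps.  These are graded and preserve $N$ and the brackets of the
generators, so they are unitary.  Hence $\U(X)$ is a compact subgroup of
$\mathbf{GL}(E)$.  Its action on $X$ is smooth because it is linear on a
set of generators.
\end{proof}

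\begin{example}\label{example;circle}
Let the circle act on $\C^2$ with weights $1$ and $-1$.  The line $z_1=z_2$
meets each nonzero orbit in $Z$ in a pair of opposite points, and the
invariants $\abs{z_1}^2$, $z_1z_2$ and $\bar z_1\bar z_2$ restrict to
generators for the even polynomials on this line.  So $X$ is unitarily
isomorphic to $\C/\{\pm1\}$.  Thus a unitary map need not come from an
isomorphism of representations.
\end{example}

\begin{theorem}\label{theorem;rigidity}
Let $X$ and $X'$ be linear symplectic quotients by compact Lie groups.
Every germ of a symplectomorphism $\phi\colon(X,o)\to(X',o')$ can be
written uniquely as
$$
\phi=\psi\circ\exp P\circ\chi,
$$
where $\psi\colon X\to X'$ is unitary, $P\in\lie p$, and $\chi$ is a germ
of a symplectomorphism of $(X,o)$ with $\chi_0=\id$.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition;rescale} the linear part $\phi_0$ is a
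graded symplectomorphism, and $\chi=\phi_0\inv\circ\phi$ has linear part
$\id$.  It remains to factor $\phi_0$.

Let $q=\phi_0^*N'\in\lie l$.  The flow of $N'$ is periodic, so the
automorphisms $e^{t\ad q}$ form a compact subgroup of $L$.  By Lemma
\ref{lemma;cartan} this subgroup fixes a point $e^{\ad P}N$ with
$P\in\lie p$.  This means that $\{q,e^{\ad P}N\}=0$.  Put
$\psi=\phi_0\circ\exp(-P)$.  Then $\psi^*N'=e^{-\ad P}q$, so
\begin{equation}\label{equation;commute}
\{\psi^*N',N\}=0.
\end{equation}
Since $\psi^*$ is a graded Poisson isomorphism, the eigenvalues of
$\ad\psi^*N'$ on $A_k\otimes\C$ are those of $\ad N'$ on $A'_k\otimes\C$,
which have absolute value at most $k$.  Lemma \ref{lemma;compare} gives
$\psi^*N'\le N$.  But \eqref{equation;commute} also says that
$(\psi\inv)^*N$ commutes with $N'$, and the same lemma applied to $X'$
gives $(\psi\inv)^*N\le N'$.  Therefore $\psi^*N'=N$, i.e.\ $\psi$ is
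unitary.

For uniqueness, take linear parts in any factorization of the stated kind.
This gives $\phi_0=\psi\circ\exp P$, whence
\begin{equation}\label{equation;polar}
\phi_0^*N'=e^{\ad P}N.
\end{equation}
By Lemma \ref{lemma;cartan}\eqref{item;embed} this determines $P$, and
then $\psi$ and $\chi$ are determined too.
\end{proof}

\begin{corollary}\label{corollary;equivalence}
The following conditions are equivalent.
\begin{enumerate}
\item\label{item;global}
$X$ and $X'$ are symplectomorphic.
\item\label{item;germ}
The germs $(X,o)$ and $(X',o')$ are symplectomorphic.
\item\label{item;graded}
There is a graded symplectomorphism $X\to X'$.
\item\label{item;unitary}
There is a unitary map $X\to X'$.
\end{enumerate}
They imply that $\C[V]^K$ and $\C[V']^{K'}$ are isomorphic as graded
algebras.
\end{corollary}

\begin{proof}
Every stratum of $X$ is a cone and so has $o$ in its closure.  Hence the
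stratum $V^K$ of the vertex is the only closed one.  A symplectomorphism
$X\to X'$ therefore maps $o$ into $(V')^{K'}$, and after composing with a
translation we may assume that it maps $o$ to $o'$.  So
\eqref{item;global} implies \eqref{item;germ}.  The theorem shows that
\eqref{item;germ} implies \eqref{item;unitary}, and the implications from
\eqref{item;unitary} to \eqref{item;graded} to \eqref{item;global} are
trivial.  The last assertion is Lemma
\ref{lemma;unitary}\eqref{item;kahler}.
\end{proof}

In particular any theorem that excludes a graded regular symplectomorphism
between two linear quotients, such as those of \cite{HLS,HSS,HS}, also
excludes a smooth one.  Every metric invariant of the cone is an invariant
of its symplectic germ.  An example is the volume of the principal stratum
of the ball $\{\abs x\le1\}$, which is finite by \cite[\S~7]{Sj05}.

Call two germs of symplectomorphisms of $(X,o)$ \emph{isotopic} if they
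can be joined by a chain of smooth one-parameter families of such germs.

\begin{corollary}
The group of isotopy classes of germs of symplectomorphisms of $(X,o)$ is
the finite group $\pi_0(\U(X))$.
\end{corollary}

\begin{proof}
The families $\phi_t$ and $\psi\circ\exp(tP)$ join $\phi$ to its unitary
factor $\psi$.  If $\phi$ varies in a smooth family, then $\phi_0$ varies
smoothly by Proposition \ref{proposition;rescale}.  So $P$ varies
continuously, by \eqref{equation;polar} and Lemma
\ref{lemma;cartan}\eqref{item;embed}, and hence so does $\psi$.  Thus two
elements of $\U(X)$ are isotopic if and only if they lie in the same
component.
\end{proof}

Neither the smooth structure alone nor the Poisson algebra of regular
functions alone determines the variety $V\quot K_\C$.

\begin{example}
Let the cube roots of unity act on $\C^2$ with weights $(1,1)$, and again
with weights $(1,-1)$.  Conjugating the second coordinate gives a graded
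diffeomorphism between the two quotients.  The algebras of holomorphic
invariants have four and three minimal generators respectively.
\end{example}

\begin{example}\label{example;algebraic}
Let $K=\U(1)\times\{\pm1\}$ and $V=V'=\C^4$.  Let $\{\pm1\}$ act by changing
the sign of $z_2$, and let $\U(1)$ act with weights $(1,1,-1,-1)$ on $V$
and $(1,-1,-1,-1)$ on $V'$.  Each moment map is an irreducible indefinite
quadratic form and so generates the ideal of its zero set.  The
substitution $z_2\mapsto i\bar z_2$, $\bar z_2\mapsto iz_2$ preserves the
Poisson bracket and the weights, and takes one moment map to the other.
On polynomials that are even in $(z_2,\bar z_2)$ it commutes with complex
conjugation.  Hence $A$ and $A'$ are isomorphic as graded real Poisson
algebras.  However, $R$ is minimally generated by the five monomials
$$
z_1z_3,\quad z_1z_4,\quad z_2^2z_3^2,\quad z_2^2z_3z_4,\quad z_2^2z_4^2,
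$$
whereas $R'$ is the polynomial algebra on $z_1z_3$, $z_1z_4$ and
$z_1^2z_2^2$.  By Corollary \ref{corollary;equivalence} the germs $(X,o)$
and $(X',o')$ are not symplectomorphic.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compact groups of symplectomorphisms}\label{section;compact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now extend to $X$ the linearization theorem for compact groups of
symplectomorphisms of a manifold.  The action is not assumed to lift to
$V$.  We use the averaging method of Palais and Stewart \cite{PS},
together with the following theorem of Bony \cite[\S~2]{Bo}.  Let $F$ be a
closed subset of an open set $\Omega\subseteq\R^n$ and let $\Xi$ be a
smooth vector field on $\Omega$.  Suppose that, whenever an open ball in
$\Omega\setminus F$ has a point $y\in F$ on its boundary, $\Xi(y)$ is
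orthogonal to the radius through $y$.  Then every integral curve of $\Xi$
that meets $F$ is contained in $F$.

\begin{theorem}\label{theorem;compact}
Let $\Gamma$ be a compact Lie group acting smoothly by symplectomorphisms
on an open neighbourhood $O$ of $o$ and fixing $o$.  Then there is a germ
of a symplectomorphism $\kappa$ of $(X,o)$ such that
$\kappa\inv\circ\gamma\circ\kappa$ is the germ of an element of $\U(X)$
for all $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}
First we conjugate the action to its linear part.  By Proposition
\ref{proposition;rescale}, the formula
$\tilde\gamma(t,x)=(t,\gamma_t(x))$ defines a smooth bracket-preserving
action of $\Gamma$ on
$$
F=\{\,(t,x)\in\R\times X\mid tx\in O\,\}.
$$
Average $\partial/\partial t$ with respect to normalized Haar measure to
get an operator
$$
D=\int_\Gamma\tilde\gamma^*\circ\frac\partial{\partial t}\circ
(\tilde\gamma\inv)^*\,d\gamma
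$$
on smooth functions on $F$.  It commutes with $\Gamma$.  The integrand is
differentiation along a smooth curve through each point.  It has the
following properties, which are inherited by $D$.
\begin{enumerate}
\item\label{item;chain}
$D$ obeys the chain rule and $Dt=1$.
\item\label{item;derivation}
$D\{f,g\}=\{Df,g\}+\{f,Dg\}$.
\item\label{item;extremum}
$Df$ vanishes at every local extremum of $f$.
\item\label{item;vertex}
$Dp_j=0$ on $\R\times\{o\}$ for all $j$.
\end{enumerate}

Use $(t,p)$ to embed $F$ as a closed subset of an open set
$\Omega\subseteq\R^{1+m}$.  Extending the functions $Dp_j$ smoothly to
$\Omega$ we obtain a vector field $\Xi$, which induces $D$ by
\eqref{item;chain}.  Property \eqref{item;extremum}, applied to the
squared distance from the centre of a ball, shows that $\Xi$ satisfies
Bony's condition.  So $D$ generates a smooth local flow $\sigma_\tau$ on
$F$, which commutes with $\Gamma$ by uniqueness of integral curves.  By
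\eqref{item;derivation} the function
$\sigma_{-\tau}^*\{\sigma_\tau^*f,\sigma_\tau^*g\}$ has derivative zero
with respect to $\tau$, so the flow preserves brackets.  By
\eqref{item;vertex} we have $\sigma_\tau(0,o)=(\tau,o)$ for all $\tau$.
Hence the formula $\sigma_1(0,x)=(1,\rho(x))$ defines a germ of a
symplectomorphism $\rho$ of $(X,o)$, and
$\rho\circ\gamma_0=\gamma\circ\rho$ for all $\gamma$.

The maps $\gamma_0^*$ form a compact group of automorphisms of $\lie l$.
This group preserves $\ca J$, as one sees by applying
\eqref{equation;polar} to the graded symplectomorphisms
$\exp Q\circ\gamma_0$ with $Q\in\lie p$.  By Lemma \ref{lemma;cartan} it
fixes $(\exp P)^*N$ for some $P\in\lie p$.  Then
$\exp P\circ\gamma_0\circ\exp(-P)$ preserves $N$ for every $\gamma$, and
we can take $\kappa=\rho\circ\exp(-P)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
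\section{Addendum}\label{section;addendum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

These results apply at every point of a nonlinear quotient.  Let $Y$ be
the symplectic quotient at level $0$ of a Hamiltonian $K$-manifold $M$,
let $y\in Y$, and let $z\in M$ be a point above $y$.  Choose a Hermitian
structure on the symplectic slice $W$ at $z$ that is compatible with its
symplectic form and invariant under the stabilizer $H=K_z$.  By
\cite[\S~5]{SL} the germ $(Y,y)$ is symplectomorphic to the germ at the
vertex of the linear symplectic quotient of $W$ by $H$.  Corollary
\ref{corollary;equivalence} shows that this K\"ahler cone depends, up to
unitary isomorphism, only on the Poisson algebra of smooth functions near
$y$, and not on $M$ or $K$.

Suppose further that $M$ is a compact K\"ahler manifold on which $K$ acts
holomorphically.  Then $Y$ is a complex space, which we call a
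\emph{K\"ahler quotient}.  Give $W$ the Hermitian structure induced by the
metric of $M$.  By the holomorphic slice theorem \cite{HL,Sj95} the
analytic germ $(Y,y)$ is isomorphic to $(W\quot H_\C,0)$.  Combining this
with Corollary \ref{corollary;equivalence} gives the following.

\begin{corollary}\label{corollary;kahler}
Let $Y$ and $Y'$ be K\"ahler quotients.  If a symplectomorphism between
open subsets of $Y$ and $Y'$ maps $y$ to $y'$, then the complex analytic
germs $(Y,y)$ and $(Y',y')$ are isomorphic.
\end{corollary}

The given symplectomorphism is of course not holomorphic in general.  Two
questions are not addressed here: when a holomorphic isometry between
linear quotients preserves the smooth functions, and what remains of
Theorem \ref{theorem;rigidity} for homeomorphisms that are only assumed to
be symplectic on each stratum.

\end{document}
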